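\documentclass{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[english]{babel}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{nota}[teo]{Notation}

\newcommand{\Pic}{\mathbf{Pic}}
\newcommand{\Alb}{\mathbf{Alb}}
\newcommand{\NS}{\mathbf{NS}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\piet}{\pi_1^{\text{\'et}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}

\title{A Short Proof of the Albanese Exact Sequence for the Abelian Fundamental Group Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.} Let $X$ be a pointed scheme over a connected Dedekind scheme $S$. Under suitable hypotheses on its Picard scheme, Antei proved that $\pi_1(X,x)^{ab}$ is an extension of $\pi_1(\Alb_{X/S},0)$ by the Cartier dual of the torsion N\'eron--Severi scheme. We give a direct proof based on one construction. The line bundles trivialized at the base point and at a moving point form an extension of the Picard scheme by $\Gm$. Its splittings over the $n$-torsion of $\Pic^{\tau}_{X/S}$ give the universal commutative torsors, and its splittings over the $n$-torsion of $\Pic^{0}_{X/S}$ give the torsors coming from $\Alb_{X/S}$. Restricting the former to the latter yields the exact sequence.

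\medskip
\textbf{Mathematics Subject Classification}: 14H30, 14K30, 14L15.

\textbf{Key words}: fundamental group scheme, finite torsors, Picard scheme, Albanese scheme.

\tableofcontents

\section{Introduction}

Over an algebraically closed field of characteristic zero, the abelian coverings of a smooth projective variety are accounted for by the isogenies of its Albanese variety and by the torsion of its N\'eron--Severi group (cf.\ \cite{Mil}, III, Corollary 4.19). Antei extended this to finite flat torsors over a family $X\to S$ with Dedekind base (\cite{Ant}, Theorem 3.6), in the form of an exact sequence
$$0\to(\NS^{\tau}_{X/S})^{\vee}\to\pi_1(X,x)^{ab}\to\pi_1(\Alb_{X/S},0)\to0 .$$
In \textbf{Theorem \ref{main}} we prove this result under the same hypotheses. Its application to curves is \textbf{Corollary \ref{curves}}, and Antei's theorem on extending torsors from the generic fiber is recovered in \textbf{Theorem \ref{extension}}.

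The proof in \cite{Ant} combines several substantial theorems: Raynaud's description of flat cohomology with finite coefficients (\cite{Ray}, Proposition 6.2.1; \cite{Mil}, III, Proposition 4.16), Nori's computation of the fundamental group scheme of an abelian variety \cite{Nor2} and its relative version \cite{Ant2}, the duality theorem for isogenies and the biduality of abelian schemes (\cite{Oort}, Theorems 19.1 and 20.2), the representability of quotients by proper flat subgroups, and Gasbarri's existence theorem \cite{Gas}. Over an algebraically closed field Langer obtained a similar sequence, allowing a non-reduced Picard scheme, from his study of the S-fundamental group scheme (\cite{Lan}, \S 7). There is also a logarithmic analogue \cite{Sen}, and there are versions for open curves based on geometric class field theory \cite{CO}, \cite{Yam}.

We use none of these results. Instead we write down the points of the relevant torsors, much as one describes a universal covering by paths. For a point $z$ of $X$, let $E_z$ be the group of line bundles trivialized at $x$ and at $z$. It is an extension of $\Pic_{X/S}$ by $\Gm$, and for a finite flat subgroup $H$ of $\Pic_{X/S}$ we put
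$$U_H=\{(z,s)\ :\ z\in X,\ s\text{ is a splitting of }E_z\text{ over }H\}.$$
With this description, the universal property is checked by evaluating characters (proposition \ref{universal}), the comparison with the Albanese scheme consists in dividing $E_z$ by the image of $s$ (lemma \ref{albanese}), and the morphism of fundamental group schemes is restriction of characters. We also prove that non-commutative torsors over the Albanese scheme contribute nothing more (proposition \ref{abelian}). Besides basic facts on descent, finite group schemes, and Picard and abelian schemes, we quote two classical statements: the Weil--Barsotti description of the dual abelian scheme, and the K\"unneth formula for the \'etale fundamental group.

Several ingredients are borrowed. Computing both groups as limits and comparing the $n$-torsion of $\Pic^0$ and $\Pic^\tau$ is Antei's plan, which follows \cite{Nor2}. The algebra in lemma \ref{split} is due to Chase (\cite{CS}, proof of Theorem 16.14; see also \cite{Wat} and \cite{Bru}). The group $E_z$ is a rigidified Picard group in the spirit of \cite{Ray}. It is a concrete form of the Poincar\'e extension, which is used for torsors over curves in \cite{Meh}, \S 2, and it is close to the description $z\mapsto z^*$ of the Albanese morphism that Brochard \cite{Bro} attributes to Moret-Bailly. Dividing by a splitting is the usual idea behind duality for isogenies. The proof of proposition \ref{abelian} joins the argument of \cite{SGA1}, XI, \S 2 to the familiar fact that Frobenius kills infinitesimal torsors (cf.\ \cite{MS}). Our contribution is to arrange these ideas so that the single construction $U_H$ takes the place of the cohomological and duality theorems.

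\begin{nota}
Test schemes $T$ are locally noetherian $S$-schemes, and $X_T=X\times_ST$. Formulas written with points refer to $T$-valued points for all $T$. Quotients are fppf quotients. If $G$ is a commutative group scheme, $G[n]$ is the kernel of multiplication by $n$. If $G$ is also finite and flat, $G^\vee$ is its Cartier dual. We use freely that such a $G$ is killed by its order, that its quotients by finite flat subgroups are finite and flat, and that Cartier duality is an exact anti-equivalence (cf.\ \cite{Tate}, \S 3). An \emph{extension} of $G$ always means a commutative extension of $G$ by $\Gm$.
\end{nota}

\section{Preliminaries}

\subsection{The Picard and Albanese schemes}

We keep throughout the hypotheses of \cite{Ant}, Theorem 3.6.

\begin{nota}\label{hyp}
The base $S$ is a connected Dedekind scheme with function field $K$. The scheme $X$ is integral, $f:X\to S$ is faithfully flat of finite type, $x\in X(S)$, and $\mathcal O_T\simeq f_{T*}\mathcal O_{X_T}$ for all $T$. The Picard scheme $\Pic_{X/S}$ exists, and
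$$B:=\Pic^0_{X/S},\qquad P:=\Pic^\tau_{X/S}=\bigcup_{n>0}n^{-1}(B)$$
are open and closed subgroup schemes of it. Moreover $B$ is a projective abelian scheme, and $P$ is projective and flat over $S$. We write
$$N:=\NS^\tau_{X/S}=P/B,\qquad A:=\Alb_{X/S}=\Pic^0_{B/S}.$$
Thus $A$ is the dual abelian scheme of $B$ (cf.\ \cite{GIT}, Corollary 6.8).
\end{nota}

\begin{rem}[Rigidity]\label{rigid}
Let $Z$ be either $X$ or an abelian scheme over $S$. The direct image of $\mathcal O_{Z_T}$ on $T$ is $\mathcal O_T$, so any $S$-morphism from $Z_T$ to a scheme affine over $S$ factors through $T$. In particular, two sections of a finite torsor over $Z_T$ that agree at the base point are equal.
\end{rem}

The group $\Pic_{X/S}(T)$ consists of the isomorphism classes of pairs $(L,u)$, where $L$ is a line bundle on $X_T$ and $u$ is a generator of $x^*L$. These pairs have no non-trivial automorphisms (cf.\ \cite{KL}, \S 9.2). Let $\mathcal P$ be the universal line bundle on $X\times_S\Pic_{X/S}$, trivialized along $x$. The Albanese morphism $\lambda:X\to A$ sends $z$ to the class of $\mathcal P|_{z\times B}$, so that $\lambda(x)=0$.

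We shall view the points of $A$ as extensions of $B$. The Weil--Barsotti formula (\cite{Oort}, Theorem 18.1) says that passing from an extension to the underlying $\Gm$-torsor gives an isomorphism of groups
\begin{equation}\label{WB}
\Ext^1_T(B_T,\Gm)\simeq A(T).
\end{equation}
An extension of $B_T$ has no non-trivial automorphisms, because every homomorphism $B_T\to\Gm$ is trivial by rigidity.

\subsection{The torsion N\'eron--Severi scheme}

\begin{lem}\label{NS}
There is an integer $m>0$ such that, for every positive multiple $n$ of $m$, the group scheme $P[n]$ is finite and flat and the natural map $P[n]/B[n]\to N$ is an isomorphism. In particular $N$ is a finite \'etale group scheme.
\end{lem}

\begin{proof}
The open and closed subschemes $n^{-1}(B)$ cover $P$ and increase with divisibility. One of them, say $m^{-1}(B)$, contains the generic fiber of $P$, which is quasi-compact. That fiber is dense by flatness, so $mP\subset B$.

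For $m\mid n$ consider the proper morphism $n:P\to B$. Over a geometric point of $S$, the scheme $P$ is a finite disjoint union of translates of $B$, and on each of them this morphism is a translate of the isogeny $n:B\to B$. Hence $n:P\to B$ is finite, and it is flat by the fiberwise criterion (\cite{EGA}, 11.3.10). So its kernel $P[n]$ is finite and flat.

If $q$ is a point of $P$, then fppf locally $nq=nb$ for a point $b$ of $B$, and $q-b\in P[n]$. Thus $P=B+P[n]$ and $N=P[n]/B[n]$. This finite flat group is \'etale because $B[n]$ is open in $P[n]$.
\end{proof}

\subsection{Splittings over a finite group scheme}

The next lemma is proved in the same way as the representability of the Cartier dual, which is the case of a trivial extension.

\begin{lem}[Chase]\label{split}
Let $H$ be a finite flat commutative group scheme over $T$ and let $E$ be an extension of $H$. The functor of splittings $H\to E$ is represented by an $H^\vee$-torsor over $T$.
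\end{lem}

\begin{proof}
We may assume that $T$ is affine. Then $E$ is affine, being a $\Gm$-torsor over $H$, and $\mathcal O(E)$ is graded by the weights of $\Gm$. Let $R$ be the part of weight one, formed by the functions $r$ with $r(te)=t\,r(e)$ for $t\in\Gm$. It is an invertible $\mathcal O(H)$-module, hence a locally free $\mathcal O(T)$-module of rank $|H|$. Comultiplication sends $R$ into the part of $\mathcal O(E\times_TE)$ of weight $(1,1)$, which is $R\otimes R$. So $R$ is a cocommutative coalgebra, and its linear dual $R^*$ is a commutative algebra.

A point of $V=\Spec R^*$ is an element $r$ of $R$ (after base change) such that $r(ee')=r(e)r(e')$ and $r(1)=1$. This is a character of $E$ inducing the identity on $\Gm$, which is the same thing as a splitting. Hence the splittings are represented by $V$, which is finite and faithfully flat over $T$. Two splittings differ by a unique character of $H$, so $V\times_TH^\vee\simeq V\times_TV$.
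\end{proof}

\section{The abelian fundamental group scheme}

A \emph{pointed torsor} $(Y,G,y)$ over $X$ is a right torsor $Y\to X$ under a finite flat $S$-group scheme $G$, with a point $y\in Y(S)$ above $x$. A morphism $(\alpha,\rho):(Y',G',y')\to(Y,G,y)$ consists of a homomorphism $\rho:G'\to G$ and a $\rho$-equivariant $X$-morphism $\alpha:Y'\to Y$ with $\alpha(y')=y$. By definition $\pi_1(X,x)$ is the projective limit of the groups $G$ over this category (\cite{Nor1}, \cite{Gas}). As in \cite{Ant}, $\pi_1(X,x)^{ab}$ is the limit over the full subcategory of commutative torsors, those with $G$ commutative.

Let $(Y_n)$ be a projective system in one of these categories, indexed by the positive multiples of an integer and ordered by divisibility. We call it \emph{universal} if every object receives at most one morphism from each $Y_n$, and receives one from some $Y_n$. In that case the category is cofiltered and the system is cofinal in it. So the limit in question exists and equals the limit of the structure groups of the $Y_n$.

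We begin with the Albanese scheme. Let $A_n$ denote the pointed $A[n]$-torsor $n:A\to A$. The following statement is due to Nori \cite{Nor2} (see \cite{Ant2} for a Dedekind base).

\begin{prop}\label{abelian}
The system $(A_n)$ is universal among all pointed torsors over $A$. Hence $\pi_1(A,0)=\varprojlim A[n]$.
\end{prop}

\begin{proof}
Let $(Y,G,y)$ be a pointed torsor over $A$. A morphism $A_n\to Y$ gives a pointed section of $n^*Y$, that is, a lift $\sigma:A\to Y$ of $n$ with $\sigma(0)=y$. Conversely, given such a $\sigma$, define $\rho:A\times_SA[n]\to G$ by $\sigma(a+t)=\sigma(a)\rho(a,t)$. By rigidity $\rho$ does not depend on $a$, and it is therefore a homomorphism $A[n]\to G$. So the morphisms $A_n\to Y$ are the pointed sections of $n^*Y$. There is at most one of these by rigidity, and we have to find one for some $n$. Note that $A$ is integral and normal, so a rational section of the finite morphism $n^*Y\to A$ always extends to a section.

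Suppose first that $S=\Spec k$ with $k$ algebraically closed. Any section will then do, since we can translate it by $G(k)$. Let $G^0$ be the identity component of $G$, and let $d$ be the order of the constant group $G/G^0$. The K\"unneth formula (\cite{SGA1}, X, Corollaire 1.7) says that $\piet$ commutes with finite products of pointed connected proper $k$-schemes. Multiplication by $d$ is the diagonal $A\to A^d$ followed by the sum, and the sum is the identity on each factor. So it acts on $\piet(A,0)$ by $g\mapsto g^d$. Consequently the \'etale torsor $d^*(Y/G^0)$ has trivial monodromy and admits a section. The preimage of this section in $d^*Y$ is a $G^0$-torsor $Y'\to A$.

In characteristic zero $G^0$ is trivial and we are done. In characteristic $p$ the morphism $Y'\to A$ is finite, surjective and radicial. So the residue field $F'$ at the generic point of $Y'$ lies in $F^{1/p^r}$ for some $r$, where $F=k(A)$. Multiplication by $p$ on $A$ has zero differential, hence $p^*F\subset F^p$ and $(p^r)^*F\subset F^{p^r}$. Therefore $(p^r)^*:F\to F$ extends to an embedding $F'\to F$. This gives a rational section of $(p^r)^*Y'$, and so a section of $(dp^r)^*Y$.

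For general $S$, the case just treated provides $n$ and a pointed section of $n^*Y$ over a finite extension $K'$ of $K$. Its two pull-backs to $K'\otimes_KK'$ agree by rigidity, so it descends to $K$. It then extends to $A$ by normality. The equality $\sigma(0)=y$ holds over $K$, hence over $S$.
\end{proof}

\subsection{Commutative torsors as spaces of splittings}

For $z\in X(T)$, let $E_z$ be the functor on $T$-schemes that classifies triples $(L,u,v)$ up to isomorphism. Here $(L,u)$ is a point of $\Pic_{X/S}$ and $v$ is a generator of $z^*L$. Tensor product makes $E_z$ a commutative group, and forgetting $v$ gives an extension
$$0\to\Gm\to E_z\to(\Pic_{X/S})_T\to0 ,$$
in which $\Gm$ acts by scaling $v$. The underlying $\Gm$-torsor is that of the generators of $\mathcal P|_{z\times\Pic_{X/S}}$. So under (\ref{WB}) we have
\begin{equation}\label{lambda}
\lambda(z)=[E_z|_B].
\end{equation}
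The extension $E_x$ is split by $s_0(L,u)=(L,u,u)$.

\begin{defin}
Let $H$ be a finite flat commutative $S$-group scheme and let $c:H\to\Pic_{X/S}$ be a homomorphism. We set
$$U_c(T)=\{(z,s)\ :\ z\in X(T),\ s:H_T\to E_z\text{ a homomorphism lifting }c\}.$$
A character $\gamma\in H^\vee$ acts by $(z,s)\mapsto(z,\gamma s)$, where $(\gamma s)(h)=\gamma(h)s(h)$. The base point is $(x,s_0\circ c)$. If $c$ is the inclusion of a subgroup, we write $U_H$ for $U_c$.
\end{defin}

Lemma \ref{split}, applied over $T=X$ to the extension $c^*E_{\mathrm{id}_X}$, shows that $U_c$ is a pointed $H^\vee$-torsor over $X$.

In the other direction, let $(Y,G,y)$ be a commutative pointed torsor and let $\chi\in G^\vee(T)$. Pushing out along $\chi$ gives a line bundle $L_\chi$ on $X_T$, together with a nowhere vanishing $X_T$-morphism
$$e_\chi:Y_T\to L_\chi,\qquad e_\chi(wg)=\chi(g)e_\chi(w).$$
This property determines the pair $(L_\chi,e_\chi)$ up to unique isomorphism. In particular a product of characters corresponds to the tensor product of the pairs, and we obtain a homomorphism
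$$c_Y:G^\vee\to\Pic_{X/S},\qquad\chi\mapsto(L_\chi,e_\chi(y)).$$

\begin{prop}\label{universal}
There is an isomorphism of pointed $G$-torsors $Y\simeq U_{c_Y}$. For every $c:H\to\Pic_{X/S}$ as above, $(\alpha,\rho)\mapsto\rho^\vee$ is a bijection from the morphisms $U_c\to Y$ to the homomorphisms $j:G^\vee\to H$ such that $c\circ j=c_Y$.
\end{prop}

\begin{proof}
A point $w$ of $Y$ above $z$ defines a lift of $c_Y$ to $E_z$, namely
$$s_w(\chi)=(L_\chi,e_\chi(y),e_\chi(w)).$$
We have $s_{wg}(\chi)=\chi(g)s_w(\chi)$ and $s_y=s_0\circ c_Y$. So $w\mapsto(z,s_w)$ is a $G$-equivariant pointed map $Y\to U_{c_Y}$, hence an isomorphism.

Next we check that $c_{U_c}=c$. Let $h\in H(T)$ and write $c(h)=(L,u)$. For a point $(z,s)$ of $(U_c)_T$ there is a unique generator $e(z,s)$ of $z^*L$ such that
$$s(h)=(L,u,e(z,s)).$$
Since $e(z,\gamma s)=\gamma(h)e(z,s)$, the pair $(L,e)$ is the one attached to the character $h$ of $H^\vee$. The value of $e$ at the base point is $u$, so $c_{U_c}(h)=c(h)$.

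Now let $(\alpha,\rho):U_c\to Y$ be a morphism. The pair $(L_\chi,e_\chi\circ\alpha)$ is the one attached to $\chi\circ\rho$. Hence $c_Y=c_{U_c}\circ\rho^\vee=c\circ\rho^\vee$, and the map in the statement is well defined. It is injective: two morphisms with the same $\rho$ differ by an $H^\vee$-invariant map $U_c\to G$, hence by a pointed map $X\to G$, which is trivial by rigidity. It is surjective: if $c\circ j=c_Y$, then $(z,s)\mapsto(z,s\circ j)$ is a morphism $U_c\to U_{c_Y}\simeq Y$ with $\rho=j^\vee$.
\end{proof}

From now on $m$ is as in lemma \ref{NS}, and $n$ runs over its positive multiples.

\begin{cor}\label{piab}
The system $(U_{P[n]})$, with restriction of splittings as transition maps, is universal among commutative pointed torsors over $X$. Hence $\pi_1(X,x)^{ab}=\varprojlim P[n]^\vee$.
\end{cor}

\begin{proof}
The morphisms $U_{P[n]}\to Y$ correspond to the factorizations of $c_Y$ through the subgroup $P[n]=\Pic_{X/S}[n]$. There is at most one, and there is one when the order of $G$ divides $n$.
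\end{proof}

\subsection{The exact sequence}

\begin{lem}\label{albanese}
The pointed torsors $\lambda^*A_n$ and $U_{B[n]}$ are isomorphic. In particular $A[n]\simeq B[n]^\vee$.
\end{lem}

\begin{proof}
Consider pairs $(M,s)$, where $M$ is an extension of $B_T$ and $s$ is a splitting of $M$ over $B[n]_T$. Their isomorphism classes form a group under Baer sum. If $M'$ is an extension of $B_T$, its pull-back $n^*M'=M'\times_{B,n}B$ has the splitting $b\mapsto(1,b)$ over $B[n]_T$. Conversely, a pair $(M,s)$ gives the extension $M/s(B[n]_T)$ of $B_T/B[n]_T$, which we identify with $B_T$ by means of $n$. These two operations are inverse to each other, and the first respects Baer sums. By (\ref{WB}) they identify $A(T)$ with the group of pairs.

Since $\Ext^1$ is additive, $[n^*M']=n[M']$. Thus $n:A\to A$ becomes the map $(M,s)\mapsto[M]$. As $M$ has no automorphisms, the fiber over $[M]$ is the set of splittings of $M$ over $B[n]_T$. For trivial $M$ this gives $A[n]\simeq B[n]^\vee$, and translation by $\gamma\in B[n]^\vee$ sends $(M,s)$ to $(M,\gamma s)$. For $M=E_z|_B$ it identifies, by (\ref{lambda}), the fibers of $\lambda^*A_n$ and $U_{B[n]}$ over $z$, equivariantly and functorially in $z$. The origin of $A$ corresponds to the pair $(E_x|_B,s_0|_{B[n]})$, so the base points agree.
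\end{proof}

The morphism $\lambda$ induces, by pull-back of torsors, a homomorphism
$$\varphi^{ab}:\pi_1(X,x)^{ab}\to\pi_1(A,0)=\varprojlim A[n].$$
Its component with values in $A[n]$ is the projection attached to the commutative pointed torsor $\lambda^*A_n$.

\begin{teo}[Antei]\label{main}
Under the hypotheses of notation \ref{hyp}, the group scheme $(\NS^\tau_{X/S})^\vee$ is finite and flat over $S$, the morphism $\varphi^{ab}$ is faithfully flat, and there is an exact sequence of commutative group schemes
$$0\longrightarrow(\NS^{\tau}_{X/S})^{\vee}\longrightarrow\pi_1(X,x)^{ab}\xrightarrow{\ \varphi^{ab}\ }\pi_1(\Alb_{X/S},0)\longrightarrow0 .$$
\end{teo}

\begin{proof}
The first assertion follows from lemma \ref{NS}. By corollary \ref{piab} and lemma \ref{albanese} there is exactly one morphism $U_{P[n]}\to\lambda^*A_n\simeq U_{B[n]}$, namely restriction of splittings. The corresponding homomorphisms
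$$\varphi_n:P[n]^\vee\to A[n]\simeq B[n]^\vee$$
are given by restriction of characters. By uniqueness they are compatible as $n$ varies, and $\varphi^{ab}=\varprojlim\varphi_n$.

By lemma \ref{NS} and Cartier duality, $\varphi_n$ is faithfully flat with kernel $N^\vee$, and the transition map $P[n]^\vee\to P[m]^\vee$ is the identity on $N^\vee$. Therefore $P[n]^\vee\to P[m]^\vee\times_{A[m]}A[n]$ is a morphism of $N^\vee$-torsors over $A[n]$, hence an isomorphism. In the limit we get
$$\pi_1(X,x)^{ab}\simeq P[m]^\vee\times_{A[m]}\pi_1(A,0).$$
So $\varphi^{ab}$ is a base change of $\varphi_m$, and it is faithfully flat with kernel $N^\vee$.
\end{proof}

\begin{rem}
We have used neither the integrality of $X$ nor the condition $\dim S\le1$. The proof works over any connected, normal and locally noetherian base.
\end{rem}

\subsection{Curves and extension of torsors}

We end by deducing Corollary 3.8 and Theorem 3.10 of \cite{Ant}.

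\begin{cor}\label{curves}
Let $C\to S$ be a smooth projective curve with integral geometric fibers, a section $x$ and Jacobian $J$. The canonical morphism $C\to J$ induces an isomorphism $\pi_1(C,x)^{ab}\simeq\pi_1(J,0)$.
\end{cor}

\begin{proof}
Here $P=B=J$ is a projective abelian scheme, canonically isomorphic to its dual $A$ (\cite{GIT}, Proposition 6.9). So theorem \ref{main} applies with $N=0$.
\end{proof}

\begin{teo}\label{extension}
Let $X$ be as in notation \ref{hyp}, and let $Y\to X_K$ be a pointed torsor under a finite commutative $K$-group scheme $G$ such that $\pi_1(X_K,x_K)\to G$ is faithfully flat. Then $Y$ is the generic fiber of a pointed torsor over $X$ under a finite flat commutative model of $G$.
\end{teo}

\begin{proof}
Apply proposition \ref{universal} over $K$, and choose $n$ such that $c_Y$ factors through $j:G^\vee\to P[n]_K$. The map $\pi_1(X_K,x_K)\to G$ factors through $j^\vee$, so $j^\vee$ is injective on rings of functions. Dually, $j$ is a closed immersion. Since $S$ is Dedekind, the schematic closure $H$ of its image in $P[n]$ is a finite flat subgroup scheme. The $H^\vee$-torsor $U_H$ has generic fiber $U_{c_Y}\simeq Y$.
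\end{proof}

\end{document}
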